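\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\powerset}{\wp}
\newcommand{\rest}{\restriction}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\models}{\vDash}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newenvironment{proof}{{\it Proof.}}{\nopagebreak\mbox{}\hfill$\square$\par\bigskip}

\title{$AD^+$ implies that supercompactness measures on $\powerset_{\omega_1}(\bR)$ are unique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note is devoted to the following theorem.

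\begin{theorem}\label{main} Assume $AD^+$, and let $Y$ be a surjective image of $\bR$. Then $\powerset_{\omega_1}(Y)$ carries at most one supercompactness measure.
\end{theorem}

A \textit{measure} is a countably complete ultrafilter. A measure on $\powerset_{\omega_1}(Y)$ is \textit{fine} if each $y\in Y$ belongs to almost every $\sigma$. It is \textit{normal} if, whenever $\emptyset\neq H(\sigma)\subseteq\sigma$ for almost every $\sigma$, some $y$ belongs to $H(\sigma)$ for almost every $\sigma$.\footnote{Equivalently, the measure is closed under diagonal intersections.} A \textit{supercompactness measure} is a normal fine measure.

The uniqueness problem goes back to Woodin's paper \cite{Woo}. Solovay \cite{Sol} had obtained a supercompactness measure on $\powerset_{\omega_1}(\bR)$ from $AD_\bR$, and Woodin used games on reals to show that under $AD_\bR$ there is only one. When $Y$ is an ordinal much is known without $AD_\bR$ (see \cite{Woo} and \cite{N07}), and we claim no novelty in that case. Our main case is $Y=\bR$. The theory $AD+$``$\omega_1$ is $\bR$-supercompact'' has the strength of $\omega^2$ Woodin cardinals (see \cite{Tr15}), so many determinacy models have such a measure without satisfying $AD_\bR$. Uniqueness was known in the least of them, $L(\bR,\mu)$, by work of Woodin (see \cite{Tr15}), and Rodr\'iguez and Trang \cite{RT} proved uniqueness theorems for that model itself. Recently Goldberg and Sargsyan \cite{GS} proved uniqueness for every set in Nairian models, working under $AD_\bR$. As far as we know, the problem for general models of $AD^+$ was open.

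We prove a stronger statement, in which the ambient universe need not satisfy determinacy and the measures need not belong to the determinacy model.

\begin{theorem}\label{general} Assume $ZF+DC_\bR$ and that there is a fine measure on $\powerset_{\omega_1}(\bR)$. Let $D$ be an inner model of $AD^+$ containing all reals, and let $Y$ be a surjective image of $\bR$ in $D$. If $\mu_0$ and $\mu_1$ are supercompactness measures on $\powerset_{\omega_1}(Y)$, then $\mu_0\cap D=\mu_1\cap D$.
\end{theorem}

Theorem \ref{main} is the case $D=V$, since the Martin measure induces a fine measure on $\powerset_{\omega_1}(\bR)$. We do not know whether $AD$ alone implies uniqueness.

Our argument shares some tools with Sargsyan's proof that under $AD_\bR$ all sets of reals are $\Theta$ universally Baire \cite{Sar}. There a set of reals is interpreted in generic extensions of countable structures. Trees and genericity iterations certify the interpretation, and the supercompactness measure connects the countable structures with $\bR$. A set that is not Suslin has no such certified interpretation. We show that the same tools still leave only \textit{countably many} possible interpretations on a given countable set of reals (Theorem \ref{thin}), while two distinct measures produce continuum many.

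Several ideas are borrowed. The ultrapowers of Section 3 are Spector's \cite{Sp}. The use of countable models of which only the ordinal part embeds into $V$, together with Neeman's genericity iterations, comes from Woodin's proof of the Ultrapower Axiom in $\HOD$, as reorganized and extended in \cite{GS}.

\section{Suslin covers}

The material of this section is due in substance to Martin and Woodin, and belongs to the theory of envelopes (see \cite{MW}, \cite[Section 3]{J} and \cite{Wil}). We give the proof of the form that we need. For $AD^+$, which includes $DC_\bR$, see \cite{L}.

\begin{definition} A Suslin cover of a function $f:\bR\to\bR$ is a tree $T$ on $\omega\times\omega\times\kappa$, for some ordinal $\kappa$, such that $f\subseteq p[T]$ and for every real $z$ the set $\{a:(z,a)\in p[T]\}$ is countable.
\end{definition}

\begin{theorem}\label{cover} Assume $AD^+$. Then every $f:\bR\to\bR$ has a Suslin cover.
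\end{theorem}

This is trivial if all sets are Suslin, so assume otherwise. We use the following standard facts (see \cite[Sections 2 and 3]{J} and \cite{L}). There is a largest Suslin cardinal $\kappa<\Theta$, and it is regular. The class $\Gamma$ of all Suslin sets is nonselfdual, and is closed under both real quantifiers and under well-ordered unions. There are a $\Gamma$-universal set $U\subseteq\bR^2$ and a $\Gamma$-norm $\varphi$ from $U$ onto $\kappa$.

Let $\Delta=\Gamma\cap\check\Gamma$. Let $\E$ consist of the sets $A\subseteq\bR$ for which there is a well-orderable family $\mathcal{F}\subseteq\Delta$ such that, on every countable set of reals, $A$ agrees with some member of $\mathcal F$. Then $\E$ is closed under complements and continuous preimages.

\begin{lemma}\label{envelope} $\E=\powerset(\bR)$.
\end{lemma}
\begin{proof} Identify $\bR^2$ with $\bR$, and $\kappa^{<\omega}$ with $\kappa$. For $x\in\bR$ put
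\[C_x=\{\varphi(y): y\in U\wedge (x,y)\in U\}.\]
By the Coding Lemma every subset of $\kappa$ has this form. For a measure $\nu$ on $\kappa$ put $A_\nu=\{x:C_x\in\nu\}$. Then $A_\nu\in\E$. Indeed, given a countable $\sigma\subseteq\bR$, there is $\alpha<\kappa$ such that for all $x\in\sigma$, $\alpha\in C_x$ if and only if $C_x\in\nu$. For all large $\beta<\kappa$, $A_\nu$ then agrees on $\sigma$ with the $\Delta$ set
\[B_{\alpha,\beta}=\{x:\exists y\in U\,(\varphi(y)=\alpha\wedge(x,y)\in U\wedge\varphi(x,y)<\beta)\}.\]

Suppose that $A\notin\E$. By Wadge's Lemma each $A_\nu$ is a continuous preimage of $A$. For a Turing degree $d$, let $\m_d$ be the set of measures $\nu$ on the spaces $\kappa^n$, $n\geq1$, for which some such continuous function has a code recursive in $d$. Each $\m_d$ is countable, and each $\nu$ belongs to $\m_d$ for a cone of $d$.

Write $j_\nu(\kappa^+)$ for the ultrapower of $\kappa^+$ by $\nu$. It is well-founded by $DC_\bR$ and the Coding Lemma. If $\nu'$ projects to $\nu$, let $j_{\nu,\nu'}$ be the natural map between the ultrapowers. Fix a tree $R$ on $\omega\times\kappa$ with $p[R]=U$. In round $n$ of the game $G_d$ the following moves are made.
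\begin{enumerate}
\item I plays $x(n)$ and $\alpha_n$ so that $(\alpha_0,\dots,\alpha_n)\in R_{x\rest n+1}$.
\item II plays $\nu_n\in\m_d$ that concentrates on $R_{x\rest n+1}$ and, if $n>0$, projects to $\nu_{n-1}$.
\item I plays $\beta_n<j_{\nu_n}(\kappa^+)$ such that, if $n>0$, $\beta_n<j_{\nu_{n-1},\nu_n}(\beta_{n-1})$.
\end{enumerate}
A player who cannot move loses, and I wins every infinite run. The game is closed for I and his moves are well-ordered. So if he has a winning strategy, he has a canonical one $\tau_d$.

We claim that for some $d$ he has none. Otherwise define $x(n)$ and $\nu_n$ by recursion. For a cone of $d$, the measures $\nu_0,\dots,\nu_{n-1}$ are legal moves against $\tau_d$, and $\tau_d$ responds with a fixed integer $x(n)$ and an ordinal $\alpha^d_n$. Let $\nu_n$ be the image of the Martin measure under $d\mapsto(\alpha_0^d,\dots,\alpha_n^d)$. This is again a legal move for a cone of $d$.

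Fix one degree for which all of the $\nu_n$ are legal. Its strategy supplies ordinals $\beta_n$, and we choose functions $F_n$ representing them. For a cone of $d$ we have
\[F_{n+1}(\alpha_0^d,\dots,\alpha^d_{n+1})<F_n(\alpha_0^d,\dots,\alpha_n^d)\]
for all $n$ at once, which is impossible. This proves the claim.

Fix $d$ as in the claim. Put $x\in B$ if there are ordinals $\beta_\nu<j_\nu(\kappa^+)$, for $\nu\in\m_d$, such that $\beta_{\nu'}<j_{\nu,\nu'}(\beta_\nu)$ whenever $\nu'\in\m_d$ concentrates on $R_{x\rest n+1}$ and projects to the measure $\nu\in \m_d$ on $\kappa^n$. Since $\m_d$ is countable, $B$ is Suslin. If $x\notin U$, then the rank function of $R_x$ witnesses that $x\in B$. If $x\in U\cap B$, then I wins $G_d$ by playing $x$, a branch of $R_x$, and the ordinals $\beta_{\nu_n}$. Hence $B$ is the complement of $U$, contradicting that $\Gamma$ is nonselfdual.
\end{proof}

To prove Theorem \ref{cover}, let $\mathcal F$ witness that $\{(z,n,m):f(z)(n)=m\}\in\E$. For $B\in\mathcal F$ the set
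\[\{(z,a):\forall n,m\,(a(n)=m\leftrightarrow(z,n,m)\in B)\}\]
is in $\Delta$, and each of its sections has at most one element. The union of these sets is in $\Gamma$ and contains $f$. Its sections are well-orderable, and therefore countable. \hfill$\square$

\section{A Woodin cardinal above the reals}

From now on we assume the hypotheses of Theorem \ref{general} and fix $X\in D$ with $X\subseteq\powerset_{\omega_1}(Y)$. We may assume that $Y=\bR/{\sim}$ for an equivalence relation ${\sim}\in D$, and that $\emptyset\notin X$. By countable choice for reals, every countable subset of $Y$ belongs to $D$ and is countable there.

We take an $\infty$-Borel code to be a well-founded tree on ordinals that builds a set from basic open sets by complements and well-ordered unions. We write $B_S$ for the set coded by $S$. The statement ``$x\in B_S$'' is absolute between the transitive models that we consider.

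\begin{notation} We regard each real $z$ as a sequence $(z^k:k<\omega)$ of elements of $\bR^\omega$, and elements of $\bR^\omega$ as reals. Put
\[A=\{y\in\bR^\omega:\{[y_m]_\sim:m<\omega\}\in X\}.\]
For a code $S$, define $f_S:\bR\to2^\omega$ by setting $f_S(z)(k)=0$ if and only if $z^k\in B_S$.

Working in $D$, fix $\infty$-Borel codes $S_0$ for $\sim$ and $S_1$ for $A$, and a Suslin cover $T$ of $f_{S_1}$. Let $E\in D$ be a set of ordinals coding $(S_0,S_1,T)$.
\end{notation}

These objects keep their properties in every inner model that contains $E$ and all reals. Given a relation $r$, we say that $y,y'\in\bR^\omega$ \textit{match with respect to $r$} if
\[\forall m\exists m'\,(y_m,y'_{m'})\in r\quad\text{and}\quad\forall m'\exists m\,(y_m,y'_{m'})\in r.\]
Let $\Psi(S_0,S_1,T)$ be the conjunction of the following two statements.
\begin{enumerate}
\item[(a)] If $y$ and $y'$ match with respect to $B_{S_0}$, then $y\in B_{S_1}\leftrightarrow y'\in B_{S_1}$.
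\item[(b)] For every real $z$, $(z,f_{S_1}(z))\in p[T]$.
\end{enumerate}
The statement $\Psi(S_0,S_1,T)$ is true. By absoluteness it holds in every inner model of $ZFC$ containing $E$.

As in \cite{Sar}, our Woodin cardinal comes from the following theorem.

\begin{theorem}[Woodin; see {\cite[Section 5]{KW}}]\label{woodin} Assume $ZF+DC+AD$, and let $S$ be a set of ordinals. For a cone of reals $x$, $\omega_2^{L[S,x]}$ is a Woodin cardinal in $\HOD_S^{L[S,x]}$.
\end{theorem}

\begin{lemma}\label{M} There are an inner model $M\subseteq L(E,\bR)$ of $ZFC$, definable from $E$, and $\bB,\delta,S_0^*,S_1^*,T^*\in M$ such that
\begin{enumerate}
\item $\delta$ is Woodin in $M$, and $\bB\in V_\delta^M$ is a poset,
\item for every real $x$ there is an $M$-generic $G\subseteq\bB$ with $x\in M[G]$,
\item $B_{S_0^*}={\sim}$, $B_{S_1^*}=A$ and $p[T^*]=p[T]$,
\item in $M$, every poset of size at most $\delta$ forces $\Psi(S_0^*,S_1^*,T^*)$.
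\end{enumerate}
\end{lemma}
\begin{proof} We work in $L(E,\bR)$, which satisfies $AD+DC$. Ultraproducts are taken by the Martin measure. They are well-founded by $DC$, and they satisfy \L o\'s's theorem because the factors will have uniformly definable well-orderings.

Fix a degree $d$. Consider the Vop\v enka algebra of nonempty $OD_{E,d}$ subsets of $\{x:x\leq_Td\}$. It is a well-orderable family of subsets of a countable set, so it is countable. Let $\bB_d$ be its canonical copy on a countable ordinal, and let $\dot x_d$ be the canonical name for the generic real. For $x\leq_Td$, the conditions containing $x$ form a filter $G^d_x$. By Vop\v enka's theorem it is generic over $\HOD_{E,d}$, and it evaluates $\dot x_d$ as $x$.

Let $E_d$ be a set of ordinals coding $(E,\bB_d,\dot x_d)$ in a fixed way. For a degree $e$ and any $v\in e$, put
\[Q_{d,e}=\HOD_{E_d}^{L[E_d,v]}\quad\text{and}\quad\delta_{d,e}=\omega_2^{L[E_d,v]}.\]
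Let $M_d$ be the ultraproduct of the $Q_{d,e}$ over $e$, and let $M$ be the ultraproduct of the $M_d$ over $d$. Let $\delta,\bB,\dot x,S_0^*,S_1^*,T^*$ be the elements of $M$ represented in these two steps by $\delta_{d,e},\bB_d,\dot x_d,S_0,S_1,T$.

For each $d$, $\bB_d$ is hereditarily countable in $L[E_d,v]$ for a cone of $v$. So clause 1 follows from Theorem \ref{woodin}.

The model $M_d$ has a well-ordering definable from $E$ and $d$, so $M_d\subseteq\HOD_{E,d}$. Also $\bB_d$ and $\dot x_d$ represent themselves in $M_d$. Thus $G_x^d$ is $M_d$-generic whenever $x\leq_Td$. The ultraproduct of the filters $G_x^d$ is then $M$-generic, and it evaluates $\dot x$ as $x$. This gives clause 2.

For clause 3, fix a real $x$ and apply the same two ultrapowers to $L[E,x]$. They fix $x$ and send $S_0,S_1,T$ to $S_0^*,S_1^*,T^*$. The clause follows by elementarity and absoluteness.

Finally, $\powerset(\delta_{d,e})\cap Q_{d,e}$ is countable. Hence every poset of size at most $\delta_{d,e}$ in $Q_{d,e}$ has $Q_{d,e}$-generic filters below every condition. All of the resulting extensions satisfy $\Psi(S_0,S_1,T)$, so this statement is forced. Clause 4 follows by \L o\'s's theorem.
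\end{proof}

Fix a large $n_0<\omega$. Fix $\lambda$ of $M$-cofinality greater than $\delta$ such that $N=V_\lambda^M$ is $\Sigma_{n_0}$-elementary in $M$ and contains the objects of Lemma \ref{M}. Clauses 1, 2 and 4 then hold with $N$ in place of $M$.

\section{Ultrapowers of countable models}

Let $\mu_2$ be a fine measure on $\powerset_{\omega_1}(\bR)$. The model $L(\bR)[E,\mu_0,\mu_1,\mu_2]$ contains $X$ and $M$, and the restrictions of the three measures to it keep their properties there. It has a surjection $\Phi$ from $Ord\times\bR$ onto its universe that is definable from $E$ and the measures. Consequently it satisfies $DC$, and it has no cofinal map from $\bR$ into its $\Theta$. \textit{Until the end of the proof of Theorem \ref{general} we take this model to be $V$.}

Fix a bijection $o$ from an ordinal onto $N$. Choose $\theta$ of cofinality $\Theta$ such that $V_\theta\prec_{\Sigma_{n_0}}V$ and $V_\theta$ contains all of the sets named so far. Let $K$ be $(V_\theta,\in)$ with constants for
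\[E,\ \mu_0,\ \mu_1,\ \mu_2,\ {\sim},\ Y,\ X,\ A,\ N,\ o,\ \bB,\ \delta,\ S_0^*,\ S_1^*,\ T^*.\]
The map $\Phi$ restricts to a surjection from $\theta\times\bR$ onto $V_\theta$ that is definable over $K$. The structure $K$ satisfies Replacement for all formulas on domains that are surjective images of $\bR$. It also computes correctly the ultrapower of each $\alpha<\theta$ by each $\mu_i$, and this ultrapower is an ordinal below $\theta$.

\begin{definition} Let $P$ be a countable transitive structure in the language of $K$. A realization of $P$ is a map $\rho:P\cap Ord\to\theta$ such that for all formulas $\phi$ and ordinals $\vec\alpha\in P$,
\[P\models\phi[\vec\alpha]\quad\text{if and only if}\quad K\models\phi[\rho(\vec\alpha)].\]
We say that $P$ is realizable if it has a realization.
\end{definition}

By $DC$, $K$ has a countable elementary substructure, and its collapse is realizable. A realizable $P$ is elementarily equivalent to $K$, but it may be wrong about its own reals. For instance, $A^P$ need not be $A\cap P$. Elementary embeddings between such structures fix every real.

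\begin{lemma}\label{spector} Suppose that $\rho$ is a realization of $P$ and $i\leq2$. There are an elementary embedding $j:P\to P'$, a realization $\rho'$ of $P'$ with $\rho'(j(\alpha))=\rho(\alpha)$ for all ordinals $\alpha\in P$, and a set $u\in P'$ that is countable in $P'$, such that
\begin{enumerate}
\item if $i\leq1$, then $u=j[Y^P]$, and $u\in X^{P'}$ if and only if $X\in\mu_i$,
\item if $i=2$, then $\bR^P\subseteq u\subseteq\bR^{P'}$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $\nu=\mu_i^P$, and let $Z\in P$ be the set on which $\nu$ lives. In $P$, let $\bQ_k$ consist of the sets $q\subseteq Z\times\bR^k$ whose projection to $Z$ is in $\nu$. Say that $q\in\bQ_l$ \textit{lies inside} $B\subseteq Z\times\bR^k$ if $k\leq l$ and $(\sigma,\vec x\rest k)\in B$ for all $(\sigma,\vec x)\in q$. This relation orders $\bQ=\bigcup_k\bQ_k$. Choose a filter on $\bQ$ that meets all dense sets definable over $P$. Call $B\in P$ \textit{large} if some member of the filter lies inside $B$.

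If a condition is split into two pieces, then one of them is a condition. So for each $k$ the large subsets of $Z\times\bR^k$ form a $P$-ultrafilter. These ultrafilters cohere, and for $k=0$ we get $\nu$. Let $P'$ be the direct limit of the ultrapowers of $P$ by them, formed with functions in $P$. Let $j$ be the canonical map, and let $u$ be represented by the identity function on $Z$.

\textit{\L o\'s's theorem holds.} Only the existential step needs an argument. Suppose that $P\models\exists v\,\phi(v,F(t))$ for all $t\in q$. Working in $P$, let $\alpha(t)$ be the least $\alpha$ such that $\phi(\Phi(\alpha,x),F(t))$ holds for some real $x$. Then
\[\{(t,x):t\in q\wedge\phi(\Phi(\alpha(t),x),F(t))\}\]
is a condition below $q$. On it the function $(t,x)\mapsto\Phi(\alpha(t),x)$, which belongs to $P$, provides witnesses. So witnessing functions exist densely.

\textit{Each ordinal of $P'$ is represented by a function on $Z$.} Given an ordinal-valued $F$ and a condition $q$, let $F'(\sigma)$ be the least value of $F$ on the section of $q$ at $\sigma$. The points $(\sigma,\vec x)\in q$ with $F(\sigma,\vec x)=F'(\sigma)$ form a condition. So the assertion follows by density.

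\textit{The realization.} For an ordinal $a$ of $P'$, take a function on $Z$ representing $a$, and let $\beta(a)\in P$ be the ordinal that it represents in the ultrapower by $\nu$ as computed in $P$. For a formula $\phi$, let $\phi^i(\beta_1,\dots,\beta_k)$ say that the $\beta_l$ are represented in the ultrapower by $\mu_i$ by functions $F_l$ such that $\phi(F_1(\sigma),\dots,F_k(\sigma))$ holds for $\mu_i$-almost all $\sigma$. Then
\[P'\models\phi[\vec a]\iff P\models\phi^i[\beta(\vec a)]\iff K\models\phi^i[\rho(\beta(\vec a))].\]
For each $a$ choose $F_a\in V_\theta$ representing $\rho(\beta(a))$ in the ultrapower by the true $\mu_i$. When $a=j(\alpha)$ we can take $F_a$ to be constant with value $\rho(\alpha)$. There are countably many pairs $(\phi,\vec a)$. So by countable completeness there is a single $\sigma$ such that $K\models\phi[F_{a_1}(\sigma),\dots,F_{a_k}(\sigma)]$ whenever $P'\models\phi[\vec a]$. Set $\rho'(a)=F_a(\sigma)$. In particular $P'$ is well-founded, and we take it to be transitive.

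\textit{The set $u$.} By \L o\'s's theorem $u$ is countable in $P'$, and clause 2 follows from fineness. Suppose that $i\leq 1$. Then $u\in j(X^P)$ if and only if $X^P\in\nu$, which holds if and only if $X\in\mu_i$. Fineness gives $j[Y^P]\subseteq u$. Conversely, suppose that $F(\sigma,\vec x)\in\sigma$ on a condition $q$. Apply normality in $P$ to
\[H(\sigma)=\{F(\sigma,\vec x):(\sigma,\vec x)\in q\}.\]
We get $y\in Y^P$ such that $\{t\in q:F(t)=y\}$ is a condition. By density, $u\subseteq j[Y^P]$.
\end{proof}

\section{Interpreting $A$ at an arbitrary real}

We need two theorems of $ZFC$. An iteration tree is \textit{nice} if each extender that it uses has length equal to its strength, these lengths increase, and each is inaccessible in the model from which the extender is taken. Nice trees are $2^{\aleph_0}$-closed.

\begin{theorem}[Neeman \cite{N95}; see {\cite[Section 7]{N10}}]\label{neeman} Let $Q$ be a countable transitive model of a large fragment of $ZFC$ in which $\eta$ is Woodin. Suppose that $\gamma<\eta$, that $g$ is $Q$-generic for a poset in $V_\gamma^Q$, and that $z$ is a real. Then there is a nice iteration tree of length $\omega$ on $Q$, with all critical points above $\gamma$, that has the following property. If $c$ is a cofinal well-founded branch, with embedding $i_c:Q\to Q_c$, then $z\in Q_c[g][h]$ for some $Q_c[g]$-generic $h\subseteq Coll(\omega,i_c(\eta))$.
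\end{theorem}

\begin{theorem}[Martin--Steel {\cite[Section 5]{MS}}]\label{ms} Every nice iteration tree of length $\omega$ on $V$ has a cofinal well-founded branch.
\end{theorem}

The next theorem is the main step. The real $z$ is arbitrary and need not belong to $P$. As $P$ varies, the theorem draws $a$ from one countable set that depends only on $z$.

\begin{theorem}\label{thin} Let $P$ be realizable and let $z$ be a real. Then there is $a\in2^\omega$ with $(z,a)\in p[T]$ such that the following holds. Suppose that $k<\omega$, that all terms of $z^k$ belong to $P$, and that $y\in\bR^\omega\cap P$ is such that $z^k$ and $y$ match with respect to $\sim^P$. Then $a(k)=0$ if and only if $y\in A^P$.
\end{theorem}
\begin{proof} Apply Lemma \ref{spector} with $i=2$. We get $j:P\to P'$, a realization $\rho'$ of $P'$, and a real $w\in P'$ in which every real of $P$ is recursive. Let $Q=N^{P'}$, and write $\bar\bB,\bar\delta,\bar S_0,\bar S_1,\bar T$ for the interpretations in $P'$ of $\bB,\delta,S_0^*,S_1^*,T^*$.

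By clause 2 of Lemma \ref{M} and elementary equivalence, there is a $Q$-generic $g\subseteq\bar\bB$ in $P'$ with $w\in Q[g]$. Thus $\bR^P\subseteq Q[g]$. By clause 3 of that lemma and the elementarity of $j$,

\medskip\noindent (1) on the reals of $P$, $B_{\bar S_0}$ agrees with $\sim^P$ and $B_{\bar S_1}$ agrees with $A^P$.\medskip

Setting $\pi(o^{P'}(\alpha))=o(\rho'(\alpha))$ defines an elementary embedding $\pi:Q\to N$. It sends $\bar\bB,\bar\delta,\bar S_0,\bar S_1,\bar T$ to $\bB,\delta,S_0^*,S_1^*,T^*$. Use clause 2 of Lemma \ref{M} again, this time in $V$, to find an $M$-generic $G\subseteq\bB$ such that $M[G]$ contains $z$ and a real coding $(Q,g)$. The tree of finite approximations to an embedding with the properties of $\pi$ belongs to $M[G]$ and is ill-founded. So we may assume that $\pi\in M[G]$.

We now work in $M[G]$. Fix $\gamma<\bar\delta$ with $\bar\bB\in V_\gamma^Q$. Let $\T$ be the tree on $Q$ that Theorem \ref{neeman} gives for $\bar\delta,\gamma,g$ and $z$. Copy $\T$ by $\pi$ to a tree $\pi\T$ on $M$, with models $M_n$. The critical points of $\pi\T$ lie above $\pi(\gamma)$, and $\bB\in V^M_{\pi(\gamma)}$. Therefore, by the L\'evy--Solovay argument, $\pi\T$ lifts to a nice tree on $M[G]$ with models $M_n[G]$.

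Theorem \ref{ms} gives a cofinal well-founded branch $c$ of the lifted tree. Let $i^*:M[G]\to M_c[G]$ and $i_c:Q\to Q_c$ be the branch embeddings. The copying construction yields an elementary $\pi_c:Q_c\to i^*(N)$ with $\pi_c\circ i_c=i^*\circ\pi$. In particular $Q_c$ is well-founded. So there is $h$ as in Theorem \ref{neeman} with $z\in Q_c[g][h]$.

The model $Q_c[g][h]$ is an extension of $Q_c$ by a poset of size $i_c(\bar\delta)$. By clause 4 of Lemma \ref{M},

\medskip\noindent (2) $Q_c[g][h]\models\Psi(i_c(\bar S_0),i_c(\bar S_1),i_c(\bar T))$.\medskip

Put $a=f_{i_c(\bar S_1)}(z)$. By part (b) of (2), $(z,a)\in p[i_c(\bar T)]$. Applying $\pi_c$ to a witnessing branch, we get $(z,a)\in p[i^*(T^*)]$. The reals $z$ and $a$ belong to $M[G]$, so $i^*$ fixes them. By absoluteness $M_c[G]\models(z,a)\in p[i^*(T^*)]$, and by elementarity $(z,a)\in p[T^*]$. Back in $V$, clause 3 of Lemma \ref{M} gives $(z,a)\in p[T]$.

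Finally, let $k$ and $y$ be as in the statement. The critical point of $i_c$ is above $\gamma$, so $i_c$ lifts to an elementary embedding from $Q[g]$ to $Q_c[g]$. The lift fixes every real of $P$. Hence (1) remains true when $\bar S_0$ and $\bar S_1$ are replaced by $i_c(\bar S_0)$ and $i_c(\bar S_1)$. It follows that $z^k$ and $y$ match with respect to $B_{i_c(\bar S_0)}$. Both sequences belong to $Q_c[g][h]$, so part (a) of (2) applies, and
\[a(k)=0\iff z^k\in B_{i_c(\bar S_1)}\iff y\in B_{i_c(\bar S_1)}\iff y\in A^P.\]
\end{proof}

\section{The measures agree}

We can now prove Theorem \ref{general}. Suppose for a contradiction that $X\in\mu_0$ and $X\notin\mu_1$.

Using $DC$, build structures $P_s$ with realizations $\rho_s$, for $s\in2^{<\omega}$. Let $P_\emptyset$ be any realizable structure. For $i\leq1$, obtain $j_{s,i}:P_s\to P_{s^\frown i}$, $\rho_{s^\frown i}$ and $u_{s,i}$ by applying Lemma \ref{spector} to $P_s$, $\rho_s$ and $i$.

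Fix an enumeration $z_s$ of $\bR^{P_s}$. The set $u_{s,i}$ is countable in $P_{s^\frown i}$. So there is $y_{s,i}\in\bR^\omega\cap P_{s^\frown i}$ whose terms lie in exactly those classes of $\sim^{P_{s^\frown i}}$ that belong to $u_{s,i}$. Since $j_{s,i}$ fixes reals and $u_{s,i}=j_{s,i}[Y^{P_s}]$, these are the classes that meet $\bR^{P_s}$. Thus, by clause 1 of Lemma \ref{spector},

\medskip\noindent (1) $z_s$ and $y_{s,i}$ match with respect to $\sim^{P_{s^\frown i}}$,

\smallskip\noindent (2) $y_{s,i}\in A^{P_{s^\frown i}}$ if and only if $i=0$.\medskip

Notice that the same $z_s$ serves for both values of $i$. This is where normality enters.

Identify $2^{<\omega}$ with $\omega$, and let $z$ be the real with $z^s=z_s$ for all $s$. For $a\in2^\omega$ define $b_a\in2^\omega$ by the recursion $b_a(n)=a(b_a\rest n)$. Because $T$ is a Suslin cover, only countably many $a$ satisfy $(z,a)\in p[T]$. So we can fix $b\in2^\omega$ that differs from $b_a$ for every such $a\in 2^\omega$.

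Let $P$ be the direct limit of the $P_{b\rest n}$. The maps $\rho_{b\rest n}$ commute with the embeddings, so they combine into a realization of $P$. In particular $P$ is well-founded, and we take it to be transitive. The direct limit maps are elementary and fix reals. So (1) and (2) hold in $P$ whenever $s=b\rest n$ and $i=b(n)$.

Apply Theorem \ref{thin} to $P$ and $z$. It gives $a\in 2^\omega$ with $(z,a)\in p[T]$ such that for every $n$,
\[a(b\rest n)=0\iff y_{b\rest n,\,b(n)}\in A^P\iff b(n)=0.\]
Then $b=b_a$, contradicting the choice of $b$. As $X\in D$ was arbitrary, Theorem \ref{general} follows, and with it Theorem \ref{main}. \hfill$\square$

\medskip
We close with three consequences. The first says that under $AD^+$ the measure is a canonical object.

\begin{corollary} Assume $AD^+$, and let $\mu$ be a supercompactness measure on $\powerset_{\omega_1}(\bR)$. Then $\mu$ is ordinal definable. Moreover, if $p:\bR\to Y$ is a surjection, then the image of $\mu$ under $\sigma\mapsto p[\sigma]$ is the only supercompactness measure on $\powerset_{\omega_1}(Y)$.
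\end{corollary}
\begin{proof} The image is a fine measure. To see that it is normal, given $H$, apply the normality of $\mu$ to $\sigma\mapsto\{x\in\sigma:p(x)\in H(p[\sigma])\}$. Both assertions now follow from Theorem \ref{main}.
\end{proof}

For $Y=\bR$ the side hypotheses of Theorem \ref{general} can be dropped.

\begin{corollary}\label{zf} Assume $ZF$, and let $D$ be an inner model of $AD^+$ containing all reals. Then all supercompactness measures on $\powerset_{\omega_1}(\bR)$ agree on $D$.
\end{corollary}
\begin{proof} Such a measure is fine, and it implies $DC_\bR$ by the argument of \cite{IT}. Indeed, given a total relation on $\bR$, normality and fineness show that its restriction to almost every $\sigma$ is total, and $\sigma$ is countable.
\end{proof}

The last consequence concerns derived models. Assume $ZFC$, let $\kappa$ be measurable, let $G\subseteq Coll(\omega,{<}\kappa)$ be generic, and put $\bR^*=\bR^{V[G]}$. For a normal measure $U$ on $\kappa$, let $\mu_U$ consist of the sets $X\in V(\bR^*)$, $X\subseteq\powerset_{\omega_1}(\bR^*)$, such that $\{\alpha:\bR^{V[G\rest\alpha]}\in X\}$ contains a member of $U$. By the usual homogeneity argument, $\mu_U$ is a supercompactness measure in $V(\bR^*)$. Distinct normal measures give distinct $\mu_U$, since $U$ can be read off from the ordinals coded in almost every $\sigma$. So the restriction to $D$ in Corollary \ref{zf} cannot be omitted. Applying that corollary in $V(\bR^*)$ gives the following.

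\begin{corollary} Suppose that $\kappa$ is a measurable limit of Woodin cardinals. Then the restriction of $\mu_U$ to the derived model at $\kappa$ does not depend on $U$.
\end{corollary}

\end{document}
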